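# Minimal Surfaces and Regular Cosmologies in Einstein-Maxwell-dilaton Theory with Arbitrary Coupling Constants

Claude

*Autonomous unpublished manuscript*

**Abstract**

We construct non-stationary charged solutions of the five-dimensional Einstein-Maxwell-dilaton theory with a Liouville potential from minimal surfaces. Earlier solutions of this kind require $ab=-2$ or $a=b$ for the two dilaton couplings, and those built on Nutku's instantons are singular on every time slice. We remove both restrictions. For every pair $(a,b)$, the Gauss map of any minimal graph generates magnetic solutions. For $ab=-2$, we find all separable electric solutions with a spatially varying dilaton. They correspond to minimal surfaces in $\mathbb H^2\times\mathbb H^2$, and the Butler-Ghezelbash solutions with unequal couplings are special cases. A further family exists for $ab=1$. For all couplings and every $\Lambda\ge0$, we obtain globally hyperbolic, future geodesically complete solutions with complete slices and bounded curvature, which contain an arbitrary holomorphic function. In seven or more dimensions, every complete minimal surface of bounded curvature in $\mathbb R^3$ generates solutions with the same regularity.

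## 1 Introduction

Few exact solutions of gravity coupled to matter are both time-dependent and inhomogeneous. An important class consists of the Kastor-Traschen solutions [1] and their dilatonic versions, due to Maki and Shiraishi [2]. In the latter, the dilaton couples to the Maxwell field with strength $a$ and to the cosmological term with strength $b$. The construction extends to any Ricci-flat base [3], and has been worked out on several gravitational instantons [4, 5]. Butler and Ghezelbash [6] used the instantons that Nutku [7] associated with the helicoid and the catenoid. Most recently, Fahim and Fenwick [8] left the base arbitrary and derived the structure of these solutions from a power-law ansatz for the matter fields.

In five dimensions, with one Maxwell field and $\Lambda\neq0$, these solutions lie on the two curves $ab=-2$ and $a=b$. Those of [6] also have curvature singularities at all times, where the tangent plane of the minimal surface becomes vertical. Their authors ask about other minimal surfaces, and suggest that more general metric functions may cure the singularities.

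In this article, we find solutions on the whole $(a,b)$ plane, and prove that an infinite-dimensional family of them is regular at all times after the initial one. Two changes make this possible. The base and the fibre of the Nutku geometry expand at different rates, and the spatial geometry is no longer tied to a Ricci-flat metric.

Several ingredients come from earlier work. Greene, Shapere, Vafa and Yau [9] showed that a holomorphic modulus only sources the curvature of the transverse surface. Kleban and Redi [10] let that surface expand linearly and obtained a Liouville equation for its metric, for scalars without a potential. Their construction is the closest to ours. Homogeneous power laws with a vector field and an exponential potential are also well known [11]. We add the Liouville potential, the Maxwell field and non-holomorphic minimal surfaces to the picture of [10], and we prove the classification and the global results.

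The paper is organized as follows. In section 2, we reduce the field equations and show how minimal surfaces enter. In section 3, we find the solutions for arbitrary couplings. Sections 4 and 5 treat $ab=-2$ and $ab=1$, where the dilaton can also vary in space. In section 6, we prove regularity, and in section 7 we pass to higher dimensions. In section 8, we distinguish the solutions from the known ones. We end with conclusions.

## 2 Minimal surfaces and the reduced field equations

A minimal surface in $\mathbb R^3$ is described by Weierstrass data $(\mathfrak g,\omega)$ on a connected Riemann surface $\Sigma$, with induced metric $(1+|\mathfrak g|^2)^2|\omega|^2$. It is locally a graph where the Gauss map satisfies $|\mathfrak g|<1$. There, with $w=\mathfrak g^2$ and $Y=y+iz$, Nutku's metric is

$$
ds^2_{Nutku}=\gamma_N+M(w),\qquad \gamma_N=(1-|w|^2)|\omega|^2,\qquad M(w)=\frac{|dY+w\,d\bar Y|^2}{1-|w|^2}. \tag{2.1}
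$$

The coordinates $y,z$ cover a plane or a torus. The singularities at $r=0$ and $r=N$ in [6] are the curves $|w|=1$. As a matrix, $M$ has unit determinant, and

$$
\tfrac14\,\mathrm{tr}(M^{-1}dM)^2=\mathcal G_w\equiv\frac{2|dw|^2}{(1-|w|^2)^2},\qquad K(\gamma_N)\,\gamma_N=w^*\mathcal G_w, \tag{2.2}
$$

where $K$ is the Gauss curvature. Thus $w$ takes values in a hyperbolic plane.

We write $W=\Lambda e^{4b\phi/3}$ and use the field equations of [6],

$$
\begin{aligned}
&R_{MN}=\tfrac23Wg_{MN}+e^{-4a\phi/3}\big(F_{ML}F_N{}^L-\tfrac16g_{MN}F^2\big)+\tfrac43\partial_M\phi\,\partial_N\phi,\\
&\nabla^N(e^{-4a\phi/3}F_{MN})=0,\qquad \Box\phi=bW-\tfrac a4e^{-4a\phi/3}F^2 .
\end{aligned}\tag{2.3}
$$

They follow from the Lagrangian $R-\frac43(\nabla\phi)^2-\frac12e^{-4a\phi/3}F^2-2W$. This differs from the one displayed in [6] only by constant rescalings of $F$ and $\Lambda$.

We consider fields independent of $y$ and $z$,

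$$
ds_5^2=e^{-4\sigma}\hat g+e^{2\sigma}M(w),\qquad F=\hat F+Q\,dy\wedge dz, \tag{2.4}
$$

where $\hat g$ and $\hat F$ are three-dimensional and $Q$ is constant. The mixed components of the Einstein equations vanish identically. The other components of the Ricci tensor are

$$
\begin{aligned}
R_{\mu\nu}&=\hat R_{\mu\nu}-6\,\partial_\mu\sigma\partial_\nu\sigma-\mathcal G_w(\partial_\mu w,\partial_\nu w)+2\hat g_{\mu\nu}\hat\Box\sigma,\\
R^I{}_J&=-e^{4\sigma}\big[\delta^I_J\,\hat\Box\sigma+\tfrac12\hat\nabla^\mu(M^{-1}\partial_\mu M)^I{}_J\big].
\end{aligned}\tag{2.5}
$$

We set $\xi=2\sigma-2a\phi/3$. The Maxwell equation gives, locally, $e^{2\xi}\hat*\hat F=d\chi$, and $d\hat F=0$ becomes $\hat\nabla^\mu(e^{-2\xi}\partial_\mu\chi)=0$. The trace-free fibre equation says that $w$ is a harmonic map. The fibre trace and the dilaton equation are

$$
\begin{aligned}
\hat\Box\sigma&=-\tfrac23We^{-4\sigma}-\tfrac23Q^2e^{-4a\phi/3-8\sigma}-\tfrac13e^{-2\xi}(\partial\chi)^2,\\
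\hat\Box\phi&=bWe^{-4\sigma}-\tfrac a2Q^2e^{-4a\phi/3-8\sigma}+\tfrac a2e^{-2\xi}(\partial\chi)^2 .
\end{aligned}\tag{2.6}
$$

We insert (2.6) in the $\mu\nu$ equations. The full system is then equivalent to a sigma model for $\Phi=(\sigma,\phi,\chi,w)$,

$$
\hat R_{\mu\nu}=\mathcal G(\partial_\mu\Phi,\partial_\nu\Phi)+\mathcal V\hat g_{\mu\nu},\qquad \mathrm{tr}\,\hat\nabla d\Phi=\tfrac12\,\mathrm{grad}\,\mathcal V, \tag{2.7}
$$

with

$$
\mathcal G=6\,d\sigma^2+\tfrac43d\phi^2+e^{-2\xi}d\chi^2+\mathcal G_w,\qquad \mathcal V=2We^{-4\sigma}+Q^2e^{-4a\phi/3-8\sigma}. \tag{2.8}
$$

Suppose now that the target is a Riemannian product $\mathcal N_0\times\mathcal N$, and that $\mathcal V$ depends only on $\mathcal N_0$. We take

$$
\hat g=C^4(t)\big(-dt^2+A^2(t)\gamma\big),\qquad \Phi=(\Phi_0(t),X(x)), \tag{2.9}
$$

where $\gamma$ is a metric on $\Sigma$ and $x\in\Sigma$. Then $\hat R_{ti}=0$, the component $\hat R_{tt}$ depends only on $t$, and $\hat R_{ij}=(K(\gamma)+f(t))\gamma_{ij}$. Neither $\hat R_{tt}$ nor $f$ involves $\gamma$.

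The $ti$ equations hold because the two factors of the target are orthogonal. The equation for $X$ says that $X$ is harmonic for $\gamma$. The trace-free $ij$ equation says that $X$ is conformal, $X^*\mathcal G=\mu\gamma$. The trace equates $K(\gamma)-\mu$ to a function of $t$, so this quantity is a constant. A non-constant conformal harmonic map is a minimal surface, possibly with branch points. We have therefore shown the following.

**Superposition rule.** *The fields (2.9) solve (2.7) if and only if two conditions hold. First, $X$ is constant or a branched minimal surface in $\mathcal N$, and for some constant $k$,*

$$
X^*\mathcal G=\mu\gamma,\qquad K(\gamma)=\mu-k. \tag{2.10}
$$

*Second, $A$, $C$ and $\Phi_0$ solve the equations for constant $X$ on a surface of constant curvature $-k$.*

## 3 Exact solutions with arbitrary coupling constants $a$ and $b$

The $w$-disc is a factor of (2.8) for all couplings, and $\mathcal V$ does not depend on it. We take $X=w$ holomorphic, which makes it conformal and harmonic. We let $\sigma=\ln C$, $\phi$ and $\chi$ depend only on time. A function $\chi(t)$ describes a magnetic flux through $\Sigma$, so the five-dimensional fields are

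$$
ds_5^2=-dt^2+A^2\gamma+C^2M(w),\qquad \phi=\phi_0(t),\qquad F=P\,\mathrm{vol}_\gamma+Q\,dy\wedge dz, \tag{3.1}
$$

with $P$ constant. We define

$$
h_1=\frac{\dot A}A,\quad h_2=\frac{\dot C}C,\quad \theta=2h_1+2h_2,\quad U_1=\frac{P^2e^{-4a\phi_0/3}}{A^4},\quad U_2=\frac{Q^2e^{-4a\phi_0/3}}{C^4}.
$$

For constant $w$ and $K=-k$, the equations (2.3) are

$$
\begin{aligned}
\dot h_1+\theta h_1&=kA^{-2}+\tfrac13(2W+2U_1-U_2),\\
\dot h_2+\theta h_2&=\tfrac13(2W-U_1+2U_2),\\
\ddot\phi_0+\theta\dot\phi_0&=-bW+\tfrac a2(U_1+U_2),
\end{aligned}\tag{3.2}
$$

together with the constraint

$$
\tfrac38\theta^2-\tfrac12(h_1-h_2)^2=kA^{-2}+W+\tfrac12(U_1+U_2)+\tfrac23\dot\phi_0^2 . \tag{3.3}
$$

By (3.2), the difference $\mathcal C$ of the two sides of (3.3) obeys $\dot{\mathcal C}=-2\theta\mathcal C$. So the constraint only restricts the initial data. The superposition rule now gives:

**Result 1.** *Let $a$, $b$ and $\Lambda$ be arbitrary. Let $w$ be any holomorphic map from $\Sigma$ to the unit disc, and let $\gamma$ be a conformal metric satisfying (2.10). Then every solution of (3.2) and (3.3) makes (3.1) an exact solution of (2.3). For $k=0$, equation (2.2) shows that we may take $\gamma=\gamma_N$ for any minimal graph.*

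The time dependence is elementary on an open set of couplings. Suppose that $b(a+b)>2$, and put

$$
p=\frac{a+b}{2b},\qquad \phi_0=-\frac3{2b}\ln t,\qquad Q^2=3\Big(p-\frac1{b^2}\Big)>0 . \tag{3.4}
$$

Every term of (3.2) and (3.3) then scales as $t^{-2}$ in the following two families, and substitution fixes the coefficients:

$$
A=C=t^p,\quad P=Q,\quad k=0,\quad \Lambda=\tfrac32p(4p-1)-\tfrac12Q^2, \tag{3.5}
$$

$$
A=t,\quad C=t^p,\quad P=0,\quad k=(1+2p)(1-p)+Q^2,\quad \Lambda=\tfrac32p(1+2p)-Q^2 . \tag{3.6}
$$

The first family is fully explicit: its metric is $-dt^2+t^{2p}ds^2_{Nutku}$. The second has $k>0$ whenever $a/b\le1$. A constant shift of $\phi$ rescales $\Lambda$, so only the sign of $\Lambda$ is fixed. For any $a$ and any $b\neq0$, both families also solve the equations if we take $p=1/b^2$ and $Q=0$ instead. We use this flux-free version below.

## 4 Exact solutions with $ab=-2$

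We now set $Q=0$ and define

$$
\alpha^2=\frac3{a^2+2},\qquad \eta=\sigma-\frac{b\phi}3,\qquad S=S_1+iS_2=\frac\chi\alpha+ie^{\xi}.
$$

For $ab=-2$, the target metric and the potential become

$$
\mathcal G=\frac{12\,d\eta^2}{b^2+2}+\alpha^2\frac{|dS|^2}{S_2^2}+\mathcal G_w,\qquad \mathcal V=2\Lambda e^{-4\eta}. \tag{4.1}
$$

So $\mathcal N$ grows to a product $\mathbb H^2\times\mathbb H^2$ of two hyperbolic planes, with coordinates $(S,w)$ and the radii shown in (4.1).

The homogeneous seed must have constant $\xi$. For $P=Q=0$, equations (3.2) give

$$
\frac d{dt}\Big[A^2C^2\Big(2h_2-\frac{2a}3\dot\phi_0\Big)\Big]=\frac23(2+ab)A^2C^2W .
$$

Hence the relation $C^2=e^{2a\phi_0/3}$ persists if it holds initially together with its first derivative. We take such a seed and any minimal surface $(S,w)$, with $\gamma$ obeying (2.10). Solving for $\sigma$ and $\phi$ in terms of $\xi$ and $\eta$, we find

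$$
\begin{aligned}
ds_5^2&=H^{-2}\big(-dt^2+A^2\gamma\big)+HC^2M(w),\qquad H=S_2^{\,2/(a^2+2)},\\
\phi&=\phi_0-\frac{3a}4\ln H,\qquad F=\alpha\,C^2\,dt\wedge\frac{*dS_1}{S_2^2},
\end{aligned}\tag{4.2}
$$

where $*$ is the Hodge star of $\Sigma$.

Next we prove a converse. Let $a$ and $b$ be arbitrary, $\Lambda\ne0$, and $\Sigma$ simply connected. We call a solution *separable and electric* if:

- its metric has the form in (4.2), with arbitrary $H(x)$, $w(x)$, $\gamma$, $A(t)$ and $C(t)$;
- $\phi=\phi_0(t)+\phi_1(x)$;
- $F=dt\wedge E$, for a non-zero and possibly time-dependent one-form $E$ on $\Sigma$.

No relation between $H$, $\phi_1$ and $E$ is assumed. We suppose that $\phi_1$ is not constant.

Since $\hat*\hat F$ has no $dt$ component, $\chi$ is independent of time. The $tt$ equation in (2.7) reads

$$
\hat R_{tt}=6h_2^2+\tfrac43\dot\phi_0^2-C^4\mathcal V. \tag{4.3}
$$

Thus $\mathcal V$, and hence $\eta$, depends only on $t$. The $ti$ equation becomes $(2bh_2+\frac43\dot\phi_0)\,d\phi_1=0$, so $\dot\phi_0=-\frac32bh_2$. In the trace-free $ij$ equation, only $e^{-2\xi}d\chi^2$ could depend on time, and its trace-free part is non-zero wherever $d\chi\neq0$. Therefore

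$$
0=\dot\xi=(2+ab)h_2 .
$$

If $ab\ne-2$, then $C$, $\phi_0$ and $\eta$ are constant, and (2.6) gives

$$
0=\hat\Box\eta=-\tfrac13(2+b^2)\Lambda e^{-4\eta}-\tfrac16(2+ab)\,e^{-2\xi}(\partial\chi)^2 .
$$

The first term is a non-zero constant, and the second is proportional to $A^{-2}$. So $A$ is constant. Then (4.3) gives $\mathcal V=0$, a contradiction. Hence $ab=-2$. Moreover $\eta=\eta(t)$, while $S$ and $w$ are independent of time, so the superposition rule applies.

**Result 2.** *For $ab=-2$, every branched minimal surface in $\mathbb H^2\times\mathbb H^2$, with a solution $\gamma$ of (2.10), gives the exact solutions (4.2). Conversely, if $\Lambda\neq0$, a separable electric solution with a spatially varying dilaton requires $ab=-2$, and it equals (4.2) up to constant rescalings.*

The solutions of [6] with $a\ne b$ are the special case in which $k=0$ and both $S$ and $w$ are holomorphic. Indeed, $\gamma=H^3\gamma_N$ then solves (2.10), and $F=d(\alpha C^2dt/S_2)$. The flux-free version of (3.5) gives $A=C=t^{a^2/4}$ and $\Lambda=\frac38a^2(a^2-1)$. It remains to choose the helicoid or the catenoid, and $S_2=1+(k_1r\sin\theta+k_2r\cos\theta)/N$ in the coordinates of [6].

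For non-holomorphic examples, we restrict $S$ to the geodesic

$$
S=\tanh\lambda+i\,\mathrm{sech}\,\lambda . \tag{4.4}
$$

Then any minimal surface in $\mathbb H^2\times\mathbb R$, with height function $\lambda$, can be used, and $H\le1$. One example is the helicoid $w=e^{i\vartheta}\tanh(\rho/2)$, $\lambda=c\,\vartheta$, with $(\rho,\vartheta)\in\mathbb R^2$ and $c\ne0$ [12]. Its induced metric $\frac12d\rho^2+(\frac12\sinh^2\rho+\alpha^2c^2)d\vartheta^2$ is complete and has bounded curvature.

The vertical plane $\lambda=x_1$, $w=\tanh(\alpha x_2/\sqrt2)$ gives an elementary solution. For $0<|a|<2$, the flux-free version of (3.6) yields

$$
\begin{aligned}
ds_5^2&=H^{-2}\Big[-dt^2+\frac{\alpha^2t^2}{k}(dx_1^2+dx_2^2)\Big]+Ht^{a^2/2}\big(e^{\sqrt2\alpha x_2}dy^2+e^{-\sqrt2\alpha x_2}dz^2\big),\\
H&=(\cosh x_1)^{-2/(a^2+2)},\qquad \phi=\frac{3a}4\ln\frac tH,\qquad F=\alpha\,t^{a^2/2}\,dt\wedge dx_2,
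\end{aligned}\tag{4.5}
$$

with $k=\frac18(a^2+2)(4-a^2)$ and $\Lambda=\frac3{16}a^2(a^2+2)$.

## 5 Exact solutions with $ab=1$

We keep the metric in (2.4), with $M=e^{2\beta}dy^2+e^{-2\beta}dz^2$, and take instead $F=d\psi\wedge dy$. We put $\xi'=2a\phi/3+\sigma+\beta$ and $B=e^{-2\xi'}(\partial\psi)^2$. From (2.3) and (2.5), we find $\hat\nabla^\mu(e^{-2\xi'}\partial_\mu\psi)=0$ and

$$
\hat\Box\sigma=-\tfrac23We^{-4\sigma}-\tfrac16B,\qquad \hat\Box\beta=-\tfrac12B,\qquad \hat\Box\phi=bWe^{-4\sigma}-\tfrac a2B .
$$

The system again has the form (2.7), now with

$$
\mathcal G=\tfrac43d\phi^2+6\,d\sigma^2+2\,d\beta^2+e^{-2\xi'}d\psi^2,\qquad \mathcal V=2\Lambda e^{-4\eta}.
$$

In the space $(\phi,\sigma,\beta)$, the vectors

$$
e_0=\Big(-\frac3{2a},1,0\Big),\qquad e_1=\Big(\frac{3a}4,\frac14,\frac34\Big),\qquad e_2=(3a,1,-2a^2-1)
$$

are mutually orthogonal, and $\xi'$ changes only along $e_1$. For $ab=1$, the function $\eta$ changes only along $e_0$. We write $(\phi,\sigma,\beta)=e_0\ln C+e_1\ln H+e_2u$ and $S=\psi/\alpha+ie^{\xi'}$, so that again $H=S_2^{2/(a^2+2)}$. Then $\mathcal N=\mathbb H^2\times\mathbb R$, with metric

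$$
\alpha^2\frac{|dS|^2}{S_2^2}+4(a^2+2)(2a^2+1)\,du^2 .
$$

The seed must satisfy $\phi_0=-\frac3{2a}\ln C$. This relation is preserved by (3.2) with $P=Q=0$, because the derivative of $A^2C^2(h_2+\frac{2a}3\dot\phi_0)$ equals $\frac23(1-ab)A^2C^2W$. The superposition rule gives:

**Result 3.** *For $ab=1$, every branched minimal surface $(S,u)$ in $\mathbb H^2\times\mathbb R$, with a solution $\gamma$ of (2.10), gives the exact solutions*

$$
\begin{aligned}
ds_5^2&=\frac{e^{-4u}}H\big(-dt^2+A^2\gamma\big)+C^2\Big(H^2e^{-4a^2u}dy^2+\frac{e^{4(a^2+1)u}}Hdz^2\Big),\\
\phi&=\phi_0+\frac{3a}4\ln H+3au,\qquad F=\alpha\,dS_1\wedge dy .
\end{aligned}\tag{5.1}
$$

For $k=0$, $u=0$ and holomorphic $S$, these are smeared magnetic strings in an expanding universe. That case belongs with the dynamical branes of, for example, [13], and we do not claim it as new.

## 6 Regularity of solutions

**The obstruction for a Nutku base.** In all three families of [6], the time slices are proportional to $\mathcal H^\nu ds^2_{Nutku}$, where $\mathcal H>0$ is harmonic and $\nu=2/(a^2+2)\le1$. We allow any minimal graph with non-constant $w$ and a toroidal fibre. We also allow $\mathcal H$ to be any smooth positive harmonic function of all four coordinates.

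The fibre average $\bar{\mathcal H}$ is harmonic on $\Sigma$, since $\det M=1$. So $\ln\bar{\mathcal H}$ is superharmonic, and by (2.2) the metric $\bar{\mathcal H}^\nu\gamma_N$ has non-negative curvature. A complete simply connected surface of non-negative curvature is conformally the plane or the sphere [14], and on these a bounded holomorphic function is constant. Hence $\bar{\mathcal H}^\nu\gamma_N$ is incomplete, and it has a divergent curve of finite length.

We lift this curve at each constant $(y,z)$. By Jensen's inequality, the average length of the lifts is finite, so some lift has finite length.

**Result 4.** *No choice of non-planar minimal graph and smooth positive harmonic function makes these slices complete.*

We now show that $k>0$ removes this obstruction.

**The metric on $\Sigma$.** We call a non-constant $X$ *admissible* if it is holomorphic (with $u$ constant in section 5), or if it is a complete minimal immersion with bounded curvature. In each case we choose a complete conformal reference metric $\gamma_0$, with curvature $K_0$, and write $X^*\mathcal G=\mu_0\gamma_0$.

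- In the holomorphic case, $\Sigma$ is hyperbolic and $\gamma_0$ is its Poincaré metric. Then $K_0=-1$, and the Schwarz-Pick lemma gives $0\le\mu_0\le\alpha^2+\frac12$.
- In the second case, $\gamma_0$ is the induced metric. Then $\mu_0=1$, and the Gauss equation gives $K_0\le0$, because $\mathcal N$ has non-positive curvature.

In both cases $q=\mu_0-K_0$ satisfies $1\le q\le q_+$ for some constant $q_+$. For $\gamma=e^{2v}\gamma_0$, equation (2.10) becomes

$$
\Delta_0v=k\,e^{2v}-q . \tag{6.1}
$$

For $k>0$, the constants $v_-=-\frac12\ln k$ and $v_+=\frac12\ln(q_+/k)$ are a subsolution and a supersolution. We exhaust $\Sigma$ by smooth compact domains. On each, the method of sub- and supersolutions gives a solution with boundary value $v_-$ and $v_-\le v\le v_+$. By interior elliptic estimates [15], a subsequence converges to a smooth solution on $\Sigma$ with the same bounds. So $\gamma$ is complete, and $\mu$ and $K(\gamma)$ are bounded.

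Bounded $\mu$ means that $|dX|_\gamma$ is bounded. Since $K(\gamma)$ is bounded, the pull-back of $\gamma$ by the exponential map has harmonic coordinates on balls of a fixed radius, with uniform $C^{1,\epsilon}$ bounds [16]. The target is homogeneous, so the harmonic map equation has a uniformly bounded source in these coordinates. The $W^{2,p}$ and Schauder estimates [15] then bound $|\nabla dX|_\gamma$ as well.

**The time dependence.** Let $\Lambda\ge0$, $k>0$ and $\theta_0=\theta(t_0)>0$. Such data exist for all couplings. In section 3, we may choose $A$, $C$, $\phi_0$, $\dot\phi_0$, $P$ and $Q$ freely, and solve (3.3) for $h_1=h_2>0$. In sections 4 and 5, we may take $C=1$, $\phi_0=\dot\phi_0=h_2=0$ and $h_1=(kA^{-2}+\Lambda)^{1/2}$.

Adding the first two equations of (3.2), and using (3.3), gives

$$
0\le\dot\theta+\theta^2=2kA^{-2}+\tfrac83W+\tfrac23(U_1+U_2)\le\theta^2-\tfrac43(h_1-h_2)^2 .
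$$

Therefore

$$
\frac{\theta_0}{1+\theta_0(t-t_0)}\le\theta\le\theta_0,\qquad \dot\theta\le-\tfrac43(h_1-h_2)^2 . \tag{6.2}
$$

By (3.2) and (3.3), the quantities $h_i^2$, $|\dot h_i|$, $\dot\phi_0^2$ and $A^{-2}$ are bounded by a constant times $\theta^2$. In particular, the solution exists for all $t\geq t_0$. The identity $(h_1-h_2)^2+4h_2\theta=(h_1+3h_2)^2$, and the same identity with the indices exchanged, now give

$$
h_i\ge\frac3{16}\,\frac{\dot\theta}\theta,\qquad i=1,2 . \tag{6.3}
$$

Estimates of this kind are familiar from homogeneous cosmology [17]. The power laws (3.6) with $k>0$ have $h_i>0$ and $\theta=2(1+p)/t$. They satisfy (6.3) and the same bounds in terms of $\theta$, for either sign of $\Lambda$.

**The spacetime.** All three families have the form

$$
ds_5^2=\Omega^2(x)\big(-dt^2+A^2\gamma\big)+C^2G(x),
$$

where $G$ is the fibre metric. We assume that $\inf\Omega>0$. This is automatic in section 3, where $\Omega=1$. It holds in sections 4 and 5 whenever $S_2$ and $u$ are bounded above, and in particular for (4.4).

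Along a causal curve, the $\gamma$-speed is at most $1/A$. Over a compact time interval, its projection therefore stays in a compact part of $\Sigma$, where the speed along the fibre is also bounded. So every inextendible causal curve meets every slice, and the slices are Cauchy surfaces. They are complete, because $\Omega^2\gamma$ is complete and the fibres are flat.

In an adapted orthonormal frame, each component of the Riemann tensor is $\Omega^{-2}$ times a linear combination of $\dot h_i$, $h_ih_j$, $h_iA^{-1}$ and $A^{-2}$. The coefficients are polynomials in $K(\gamma)$, $d\ln\Omega$, $G^{-1}dG$ and the first covariant derivatives of the last two. They are bounded, because $dX$ and $\nabla dX$ are bounded and $\ln S_2$ has bounded gradient and Hessian on $\mathbb H^2$. The curvature is thus $O(\theta^2)$, uniformly in space.

Finally, consider a future-directed causal geodesic with affine parameter $s$, and let $\mathcal E=\Omega^2dt/ds$. Let $V_1$ and $V_2$ be the parts of its tangent along $\Sigma$ and along the fibre. Then $|V_1|^2+|V_2|^2\le\Omega^2(dt/ds)^2$. The geodesic equation and (6.3) give

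$$
\frac{d\mathcal E}{ds}=-h_1|V_1|^2-h_2|V_2|^2\le-\frac3{16}\frac{\dot\theta}\theta\,\mathcal E\,\frac{dt}{ds}.
$$

Hence $\mathcal E\le\mathcal E_0(\theta_0/\theta)^{3/16}$, and

$$
\frac{ds}{dt}\ge\frac{\inf\Omega^2}{\mathcal E_0}\big(1+\theta_0(t-t_0)\big)^{-3/16}.
$$

The right-hand side is not integrable, and $t\to\infty$ along the inextendible geodesic. So $s\to\infty$.

**Result 5.** *Let $X$ be admissible and $k>0$. Then (2.10) has a complete solution $\gamma$. Take any initially expanding solution of (3.2) and (3.3) with $\Lambda\ge0$, or a power law (3.6). In sections 4 and 5, take a seed of the kind specified there and assume $\inf\Omega>0$. The resulting spacetime is smooth and globally hyperbolic, its slices are complete, its curvature is bounded for $t\ge t_0$, and it is future timelike and null geodesically complete.*

In particular, regular charged solutions exist for every $a$, every $b$, every $\Lambda\ge0$ and the Gauss map of every non-planar minimal graph. This includes the half helicoid and the half catenoid used in [6]. The solution (4.5), and the solutions built on the helicoid of section 4, are regular electric examples with the couplings $ab=-2$ of [6].

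## 7 Solutions in higher dimensions

Let the dimension be $m+3$, with $m\ge2$, and put $n=m+1$. In (2.3) and in the definitions of $W$ and $U_1$, we replace $\frac43$, $\frac23$ and $\frac16$ by $\frac4n$, $\frac2n$ and $\frac1{2n}$. We consider

$$
ds^2=-dt^2+A^2\gamma+C^2\sum_{I=1}^me^{2X_I}dy_I^2,\qquad \sum_IX_I=0,\qquad F=P\,\mathrm{vol}_\gamma,\qquad \phi=\phi_0(t).
$$

The slices have $R_{ij}=K\gamma_{ij}-\sum_I\partial_iX_I\partial_jX_I$ and $R^I{}_J=-\delta^I_JA^{-2}\Delta_\gamma X_I$. Also $R_{ti}=0$, since the $X_I$ sum to zero. So the field equations hold if $X$ is a minimal surface in $\mathbb R^{m-1}$, the metric $\gamma$ obeys (2.10), and

$$
\begin{aligned}
&\dot h_1+\theta h_1=\frac k{A^2}+\frac{2W+mU_1}n,\qquad \dot h_2+\theta h_2=\frac{2W-U_1}n,\\
&\ddot\phi_0+\theta\dot\phi_0=-bW+\tfrac a2U_1,\\
&\tfrac12(\theta^2-2h_1^2-mh_2^2)=kA^{-2}+W+\tfrac12U_1+\tfrac2n\dot\phi_0^2,
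\end{aligned}
$$

where now $\theta=2h_1+mh_2$. The last equation is preserved, by the Bianchi identity.

We take $\Lambda\ge0$, $k>0$ and $h_1=h_2>0$ initially. The first equation keeps $h_1$ positive. As in section 6, we find $-\theta^2\le\dot\theta\le-\frac{2m}n(h_1-h_2)^2$. Completing the square gives

$$
h_2\theta\ge-\frac{(h_1-h_2)^2}{m+2}\ge\frac{n\,\dot\theta}{2m(m+2)}\ge\frac3{16}\dot\theta .
$$

So (6.3) holds, and the rest of section 6 applies unchanged.

**Result 6.** *In dimension seven or higher, for all $a$ and $b$ and all $\Lambda\ge0$, every complete minimal surface of bounded curvature in $\mathbb R^3$ generates charged solutions with the regularity of Result 5.*

This covers the entire helicoid and catenoid, Costa's surface and the triply periodic surfaces. Vertical tangent planes cause no singularity.

## 8 Novelty of solutions

In the solutions of [2, 4, 5, 6, 8], the Maxwell field is electric and parallel to the spatial gradient of the dilaton. They therefore satisfy the invariant conditions

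$$
F^2\le0,\qquad F\wedge d\phi=0 .
$$

The solutions of sections 3 and 5 have $F^2>0$ wherever $F\ne0$. For (4.2), the three-form $F\wedge d\phi$ is a non-zero multiple of $\langle dS_1,dS_2\rangle\,dt\wedge\mathrm{vol}_\gamma$. It does not vanish identically for any surface (4.4) with non-constant height. None of these solutions is an earlier one in different coordinates.

The free function in section 3 is also not a coordinate artefact. Take $P=0$, $Q\neq0$ and $\Lambda\ge0$. By (3.2), $A^2C^2h_2$ is strictly increasing, so the invariant $F^2=2Q^2/C^4$ is not constant on any time interval. Any symmetry of the solution is then tangent to the slices, and the solution is non-stationary.

Within a slice, the kernel of $F$ singles out the directions along $\Sigma$. The squared second fundamental form of the fibres then determines $w^*\mathcal G_w$, by (2.2). Two non-constant holomorphic maps with the same pull-back metric differ by an automorphism of the disc. So the solution determines $w$, up to such automorphisms, complex conjugation and conformal maps of $\Sigma$. The regular solutions therefore form an infinite-dimensional family for each $(a,b)$.

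## 9 Conclusions

We have shown that minimal surfaces generate non-stationary charged solutions of the generalized Einstein-Maxwell-dilaton theory with no constraint on the couplings.

First, for arbitrary $a$ and $b$, any holomorphic Gauss map gives magnetic solutions, with power-law time dependence when $b(a+b)>2$. Second, the separable electric solutions with a varying dilaton exist only for $ab=-2$ when $\Lambda\neq0$. They are classified by minimal surfaces in $\mathbb H^2\times\mathbb H^2$, and they have magnetic counterparts for $ab=1$. Third, a Nutku base never gives complete slices, whereas equation (6.1) gives spacetimes that are regular and future complete.

For generic couplings, our dilaton depends only on time, and the inhomogeneity is carried by the metric. The complete metric $\gamma$ is in general defined by (6.1) rather than by a closed formula. We also make no claim of completeness to the past, where the power laws begin with a big bang, as in [6]. It would be interesting to place black holes in these backgrounds, and to decide their stability.

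## References

[1] D. Kastor and J. Traschen, Phys. Rev. D 47 (1993) 5370.

[2] T. Maki and K. Shiraishi, Class. Quantum Grav. 10 (1993) 2171, arXiv:1403.1320.

[3] K. Maeda and M. Nozawa, Phys. Rev. D 81 (2010) 124038, arXiv:1003.2849.

[4] A. M. Ghezelbash, arXiv:1502.00951 and arXiv:1701.01489.

[5] B. H. Fahim and A. M. Ghezelbash, arXiv:2103.10849 and arXiv:2501.07495.

[6] M. Butler and A. M. Ghezelbash, *Minimal surfaces and generalized Einstein-Maxwell-dilaton theory*, arXiv:1810.13051.

[7] Y. Nutku, Phys. Rev. Lett. 77 (1996) 4702.

[8] B. H. Fahim and J. G. Fenwick, *Consistency conditions and the derivation of harmonic structure in Einstein-Maxwell-dilaton theory*, arXiv:2606.21603.

[9] B. R. Greene, A. Shapere, C. Vafa and S.-T. Yau, Nucl. Phys. B 337 (1990) 1.

[10] M. Kleban and M. Redi, *Expanding F-theory*, arXiv:0705.2020.

[11] S. Kanno, J. Soda and M. Watanabe, JCAP 12 (2010) 024.

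[12] B. Nelli and H. Rosenberg, Bull. Braz. Math. Soc. 33 (2002) 263.

[13] M. Minamitsuji and K. Uzawa, *Cosmology in p-brane systems*, arXiv:1011.2376.

[14] A. Huber, Comment. Math. Helv. 32 (1957) 13.

[15] D. Gilbarg and N. S. Trudinger, *Elliptic Partial Differential Equations of Second Order*, Springer (1983).

[16] J. Jost and H. Karcher, Manuscripta Math. 40 (1982) 27.

[17] A. D. Rendall, Math. Proc. Camb. Phil. Soc. 118 (1995) 511.
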